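\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\RM}{\texttt{RM}^+}
\newcommand{\PRM}{\texttt{PRM}^+}
\newcommand{\IR}{\texttt{IR-PRM}^+}
\newcommand{\HP}{\texttt{HPRM}^+}

\title{A Short Proof of the Convergence of Alternating Regret Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \emph{Alternating updates} are the usual way to run regret matching in zero-sum games, but fast convergence under this schedule was proved only recently. Nguyen, Anagnostides, Zhang, and Sandholm established it for i) \emph{increasing-regret} predictive regret matching$^+$ and ii) \emph{half-prediction} regret matching$^+$. In every matrix game, both learners have $T^{-1}$ average-iterate and $T^{-1/2}$ best-iterate rates, and their iterates converge to one Nash equilibrium even when the game has many.

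We give a short, self-contained proof of this theorem. All three conclusions come from one inequality for one potential, shared by the two learners. The potential rises at least as fast as a sum of nonnegative \emph{gains}, yet it grows no faster than the two-thirds power of that sum, so the sum is finite. The update rules enter only through three one-step bounds, each checked in a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Regret matching}~\citep{Hart00} plays each action with probability proportional to its positive cumulative regret. Its clipped version $\RM$~\citep{Tammelin14} and its predictive version $\PRM$~\citep{Farina21} have no step size to tune. They are the standard local learners in counterfactual regret minimization~\citep{Zinkevich07}.

\emph{Convergence} of self-play can be asked of the average of the strategy profiles, of the best profile seen so far, or of the current profile. Fast rates are delicate for regret matching, because a small change in a short regret vector can move the strategy a long way~\citep{Farina23}. The current profile may not approach equilibrium at all~\citep{Cai25}.

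\emph{Alternating updates} let each player react to the opponent's newest strategy. For this schedule, \citet{Nguyen26} proved all three kinds of convergence for two modifications of $\PRM$: the increasing-regret learner $\IR$ of \citet{Zhang25} and the half-prediction learner $\HP$. Their proof makes three passes over each learner. The first gives an alternating version (Alt-RVU) of the RVU bound of \citet{Syrgkanis15}, and with it the average-iterate rate. The second reopens the estimates to give a refined Alt-RVU bound, and with it the best-iterate rate. The third reopens them again to bound the regret vectors and to construct, for each learner, a monotone quantity that identifies the limit. Eleven lemmas and propositions lead up to these results.

Our goal is to reach the same results in one pass. RVU-type bounds record the movement of the \emph{strategies}, while the last two conclusions depend on the movement of the \emph{regret vectors}. We keep the latter from the start, so nothing has to be recovered later.

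\subsection{Our Contributions}

We reprove the main theorem of \citet[Theorem~7.5]{Nguyen26} together with their average-iterate rates (Theorem~\ref{thm:main} below). The learners, the zero initialization, and the schedule are theirs, and the game is arbitrary. No result from the literature is used. The proof consists of three lemmas, one proposition, and a closing argument, and it is shorter for the following reasons.

\begin{itemize}
\item \textbf{One inequality for all three guarantees.} The potential inequality~\eqref{eq:potential} holds for every comparator profile. Summed over time, it gives the average-iterate rate and square-summable steps, and the latter give the best-iterate rate. Evaluated at an equilibrium, it says that the potential is monotone, which gives a single limit (Subsection~\ref{sec:template} and Section~\ref{sec:last}).

\item \textbf{Boundedness by comparing exponents.} The total gain $D$ satisfies $D\le C(1+D)^{2/3}$, and is therefore bounded. No coefficients have to be balanced between the players or between error terms (Proposition~\ref{prop:bounded}).

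\item \textbf{Short analyses of the update rules.} For $\IR$, the utility improvement is controlled by the sign of one scalar. For $\HP$, it is controlled by completing a square, and the growth of the regret vector is bounded by reflecting it through its prediction (Subsections~\ref{sec:ir} and~\ref{sec:hp}).
\end{itemize}

As in the original proof, the constants depend only on the dimensions, the norm of the payoff matrix, and the norms of the first nonzero regret vectors. We do not track their numerical values. The Alt-RVU bounds are not needed, but they follow in a few more lines (Corollary~\ref{cor:rvu}). We do not revisit the impossibility and separation results of \citet{Nguyen26}.

\subsection{Other Related Research}

\paragraph{What we take from the original proof.}
Several of our ingredients are adapted from \citet{Nguyen26}. Our scale for $\HP$ is a variant of their \emph{corrected squared norm}, and the two agree when no clipping occurs. They also pay for negative utility improvements with the growth of this quantity, and they pair the regret vectors with an equilibrium to identify the limit. Our potential is a symmetric form of that pairing, used at every comparator. The normalization estimate in Lemma~\ref{lem:growth} and close relatives of the one-step bounds appear inside their proofs. What is new here is the single gain and potential that carry the whole argument, and the short derivations.

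\paragraph{Increasing regret.}
The norm estimates and the nonnegative shift that we rederive for $\IR$ go back to \citet{Zhang25}. \citet{Sullins26} obtained both rates and convergence to the equilibrium \emph{set} for $\IR$. They charge part of the strategy movement to the growth of the regret norm, as we do. They then split into cases according to the product of the two norms, with additional arguments for alternation and for zero initialization. \citet{Li26a,Li26b} bound the regret norms of $\IR$ and its extragradient variant explicitly and derive local linear rates. Like \citet{Zhang25} and the present paper, they play sublinear growth against linear dissipation. These works do not analyze $\HP$, which belongs to the family of \citet{Meng25}. For that learner we know of no proof other than the original one.

\paragraph{Alternating updates.}
The utility improvement of an update already figures in the analysis of alternating $\RM$ by \citet{Burch19}. Scoring both $x_t$ and $x_{t+1}$ against the same utility is the idea behind alternating regret~\citep{Wibisono22,Cevher23}. Our last step, which compares two accumulation points, is the classical argument of \citet{Opial67}.

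\section{Preliminaries on Zero-Sum Games}

We write $\Delta(d)$ for the probability simplex in $\R^d$, $\|\cdot\|$ for the Euclidean or spectral norm, and $[\cdot]_+$ for the positive part. Inequalities between vectors are coordinatewise. In the game $A\in\R^{m\times n}$, the row player picks $x\in\Delta(m)$, the column player picks $y\in\Delta(n)$, and the column player pays $x^\top Ay$ to the row player. The \emph{duality gap}
\[
\Gap(x,y):=\max_i\,(Ay)_i-\min_j\,(A^\top x)_j
\]
is continuous and nonnegative, and its zeros are the Nash equilibria. We denote the averages of $x_1,\dots,x_T$ and $y_1,\dots,y_T$ by $\bar x_T$ and $\bar y_T$.

\section{Regret Matching: The Two Learners}

In round $t\ge1$, a learner plays $x_t\in\Delta(d)$ and observes a utility $u_t\in\R^d$ with $\|u_t\|\le U$. Its instantaneous regret is $g_t:=u_t-\ip{u_t,x_t}\one$. It keeps a \emph{regret vector} $r_t$, with $r_1=0$, and a \emph{predicted regret vector} $q_t$. Both of our learners have the form
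\begin{equation}\label{eq:update}
q_t=[r_t+p_t]_+,\qquad x_t=\frac{q_t}{\|q_t\|_1},\qquad r_{t+1}=[r_t+g_t+c_t\one]_+,
\end{equation}
where $x_t$ is uniform if $q_t=0$. In all cases, $q_t=\|q_t\|_1x_t$ and $\ip{g_t,q_t}=0$. In the notation of \citet{Nguyen26}, $r_t$ is $\tilde r^{(t)}$ and $q_t$ is $[r^{(t)}]_+$.

\paragraph{Half prediction.}
$\HP$ takes $p_1=0$, $p_t=\frac12g_{t-1}$ for $t\ge2$, and $c_t=0$.

\paragraph{Increasing regret.}
$\IR$ takes $p_t=0$ if $r_t=0$. Otherwise it takes $p_t=u_{t-1}-\gamma_t\one$, where $\gamma_t$ is the unique scalar for which $\|q_t\|=\|r_t\|$. In both cases, $c_t=\ip{p_t,x_t}$.

\paragraph{Initial rounds and constants.}
Let $t_0\ge2$ be the first index with $r_{t_0}\ne0$, or $\infty$ if there is none. For $t<t_0$, both learners have $r_t=q_t=0$ and $c_t=0$, and they play uniformly. (For $\HP$, $r_t=0$ forces $g_{t-1}\le0$.) We call round $t$ \emph{idle} if $t+1<t_0$ and \emph{active} otherwise.

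We write $a\lesssim b$ if $a\le Cb$ for a constant $C>0$ that depends only on $d$, $U$, and, when $t_0$ is finite, $\|r_{t_0}\|$. We write $a\asymp b$ if $a\lesssim b\lesssim a$. In self-play, $C$ may depend on these data for both players.

\section{Alternating Updates}

Self-play starts from uniform $x_1$ and $y_0$. In iteration $t\ge1$, the column learner observes $-A^\top x_t$ and moves from $y_{t-1}$ to $y_t$. The row learner then observes $Ay_t$ and moves from $x_t$ to $x_{t+1}$. A statement about the triple $(u_t,x_t,x_{t+1})$ of a single learner therefore applies to
\[
(Ay_t,\ x_t,\ x_{t+1})\qquad\text{and}\qquad(-A^\top x_t,\ y_{t-1},\ y_t),
\]
with $U=\|A\|$. Superscripts $X$ and $Y$ mark the quantities of the row and column learners. Note that $y_t$ is the normalization of $q^Y_{t+1}$.

\section{Average-Iterate Convergence}

The average-iterate rate comes down to showing that the regret vectors stay bounded. We first reduce this to three bounds on a single round of a single learner, and then verify them for each update rule.

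\subsection{One-Step Bounds and a Common Potential}\label{sec:template}

The \emph{scale} $\rho_t\ge0$ of a learner plays the role of an inverse step size. It is given by
\begin{equation}\label{eq:scale}
\rho_t^2:=\|r_t\|^2\quad\text{for }\IR,\qquad
\rho_t^2:=\|r_t\|^2-2\|q_t-r_t\|^2\quad\text{for }\HP.
\end{equation}
The \emph{step length} and the \emph{gain} of round $t$ are
\begin{align*}
s_t&:=\|q_t-r_t\|+\|r_{t+1}-q_t\|+\|q_{t+1}-r_{t+1}\|,\\
e_t&:=\ip{g_t,x_{t+1}}+2c_t+2(\rho_{t+1}-\rho_t).
\end{align*}
Thus $s_t$ bounds the distance between any two of $r_t,q_t,r_{t+1},q_{t+1}$. The first term of $e_t$ is the utility improvement $\ip{u_t,x_{t+1}-x_t}$. In an idle round, $s_t=e_t=0$ and $x_{t+1}=x_t$. Finally, for $t\ge2$ we set $\omega_t:=\|u_t-u_{t-1}\|+\|x_t-x_{t-1}\|$.

\begin{definition}[One-step bounds]
A learner satisfies the one-step bounds if the following hold.
\begin{enumerate}[leftmargin=3em]
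\item[(S)] \emph{Scale.} The sequence $\rho_t$ is well defined and nondecreasing, and $1\lesssim\rho_t\asymp\|r_t\|\asymp\|q_t\|$ for $t\ge t_0$.
\item[(P)] \emph{Progress.} For $t\ge1$, we have $c_t\ge0$, $e_t\ge0$, and $s_t^2\lesssim\rho_{t+1}e_t$.
\item[(G)] \emph{Growth.} For $t\ge t_0$, we have $\|r_{t+1}\|^2-\|r_t\|^2\lesssim\omega_t^2+s_t\omega_t$.
\end{enumerate}
\end{definition}

These bounds make the scale sublinear in the total gain $E_T:=\sum_{t=1}^Te_t$ and the utility variation $V_T:=\sum_{t=2}^T\|u_t-u_{t-1}\|^2$.

\begin{lemma}\label{lem:growth}
Under the one-step bounds, for all $t,T\ge1$,
\[
\|x_{t+1}-x_t\|\lesssim s_t,\qquad \|x_{t+1}-x_t\|^2\lesssim e_t,\qquad \rho_{T+1}\lesssim(1+V_T+E_T)^{2/3}.
\]
\end{lemma}

\paragraph{The potential.}
By~\eqref{eq:update}, $g_t+c_t\one\le r_{t+1}-r_t$. For every $z\in\Delta(d)$, we also have $\ip{u_t,2z-x_t-x_{t+1}}=2\ip{g_t,z}-\ip{g_t,x_{t+1}}$. The definition of the gain therefore yields
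\begin{equation}\label{eq:single}
\ip{u_t,2z-x_t-x_{t+1}}+e_t\le2\ip{r_{t+1}-r_t,z}+2(\rho_{t+1}-\rho_t).
\end{equation}
In self-play, add~\eqref{eq:single} for the row learner at $z=x$ and for the column learner at $z=y$. The utility terms on the left sum to $2(x^\top Ay_t-x_t^\top Ay)-x_{t+1}^\top Ay_t+x_t^\top Ay_{t-1}$. Hence the \emph{potential}
\[
\Phi_t(x,y):=2\ip{r^X_t,x}+2\ip{r^Y_t,y}+2\rho^X_t+2\rho^Y_t+x_t^\top Ay_{t-1}
\]
satisfies, for every $t\ge1$ and every profile $(x,y)$,
\begin{equation}\label{eq:potential}
\boxed{\;2\bigl(x^\top Ay_t-x_t^\top Ay\bigr)+e^X_t+e^Y_t\le\Phi_{t+1}(x,y)-\Phi_t(x,y).\;}
\end{equation}
Summed over time, the left side is at least the total gain for the best comparator. By Lemma~\ref{lem:growth}, the right side is sublinear in the total gain. This gives the following.

\begin{proposition}\label{prop:bounded}
Suppose that both players satisfy the one-step bounds. Then, under alternating updates, each has $\sup_t\rho_t\lesssim1$ and $\sum_{t\ge1}s_t^2\lesssim1$. The potential is bounded, and $\Gap(\bar x_T,\bar y_T)\lesssim1/T$.
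\end{proposition}

\subsection{One-Step Bounds with Norm Monotonicity: \texorpdfstring{$\IR$}{IR-PRM+}}\label{sec:ir}

For $\IR$, the three segments that make up $s_t$ are paid for by $c_t$, $\rho_{t+1}-\rho_t$, and $c_{t+1}$. It remains to see that the gain contains all three. The vectors $g_t+c_t\one$ and $p_{t+1}$ are both scalar shifts of $u_t$, and the sign of their difference is all we need.

\begin{lemma}\label{lem:ir}
$\IR$ satisfies the one-step bounds on every bounded utility sequence.
\end{lemma}

\subsection{One-Step Bounds without Norm Monotonicity: \texorpdfstring{$\HP$}{HPRM+}}\label{sec:hp}

For $\HP$, an exact prediction without clipping would send $r_t$ to its reflection $2q_t-r_t$. This point drives all three bounds. The increase of $\rho_t^2$ is at least half the squared distance from $r_{t+1}$ to the reflection, which gives (S) and (P). Conversely, the reflection plus the prediction error dominates $r_t+g_t$, which gives (G).

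\begin{lemma}\label{lem:hp}
$\HP$ satisfies the one-step bounds on every bounded utility sequence.
\end{lemma}

\section{Best- and Last-Iterate Convergence}\label{sec:last}

No further property of the update rules is needed. The gap of the current profile is at most a constant times the two step lengths, which are square-summable. At an equilibrium, the left side of~\eqref{eq:potential} is nonnegative, so the potential converges. This rules out a second accumulation point.

\begin{theorem}\label{thm:main}
Let $A\in\R^{m\times n}$ be arbitrary, and let each player run $\IR$ or $\HP$ under alternating updates. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gap(\bar x_T,\bar y_T)=O(T^{-1})$;
\item $\sum_{t\ge1}\Gap(x_t,y_t)^2<\infty$, and hence $\min_{1\le t\le T}\Gap(x_t,y_t)=O(T^{-1/2})$;
\item $(x_t,y_t)$ converges to a Nash equilibrium.
\end{enumerate}
\end{theorem}

The same estimates recover the refined Alt-RVU bound of \citet[Proposition~7.4]{Nguyen26}, which contains their Alt-RVU bound. To state it, let
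\[
\operatorname{Alt-Reg}(T):=\max_{z\in\Delta(d)}\sum_{t=1}^T\ip{u_t,2z-x_t-x_{t+1}},\qquad
\ell_t:=\max_{z\in\Delta(d)}\ip{u_t,2z-x_t-x_{t+1}}.
\]

\begin{corollary}\label{cor:rvu}
For either learner and any bounded utility sequence, there is $\kappa>0$ with the following property. For every $\beta>0$ there is $\alpha>0$ such that, for all $T\ge1$,
\[
\operatorname{Alt-Reg}(T)+\Bigl(\sum_{t=1}^T\ell_t^2\Bigr)^{1/2}\le\alpha+\beta V_T-\kappa\sum_{t=1}^T\|x_{t+1}-x_t\|^2.
\]
\end{corollary}

\section{Conclusions}

The average-, best-, and last-iterate convergence of alternating $\IR$ and $\HP$ all follow from one potential inequality, once the gain is defined so as to control the regret vectors themselves. The argument does not extend to $\PRM$: the one-step bounds imply Alt-RVU, which \citet{Nguyen26} show fails for that learner. To our knowledge, the convergence of alternating $\PRM$ is still open.

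\section{AI Disclosure}

This paper was written by an AI model. Its proofs have not been machine-checked.

\appendix

\section{Omitted Proofs}

When a round $t$ is fixed, we drop its index and use a prime for round $t+1$.

\subsection{Proofs from Subsection~\ref{sec:template}}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
The first two claims are trivial in idle rounds. In an active round, $q=\|q\|_1x$ and $q'=\|q'\|_1x'$ give
\[
\|q'\|_1(x'-x)=(q'-q)-\ip{\one,q'-q}\,x .
\]
The right side has norm at most $(1+\sqrt d)s$. By (S), $\|x'-x\|\lesssim s/\rho'\lesssim s$. By (P), $\|x'-x\|^2\lesssim e/\rho'\lesssim e$.

For the third claim we may assume $T+1\ge t_0$, since otherwise $\rho_{T+1}=0$. For $t_0\le t\le T$, (P) and (S) give $s_t\omega_t\lesssim\sqrt{\rho_{T+1}}\,(e_t+\omega_t^2)$. The second claim gives $\omega_t^2\lesssim\|u_t-u_{t-1}\|^2+e_{t-1}$. Summing (G) over these $t$ and using $\rho_{T+1}\gtrsim1$, we get
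\[
\rho_{T+1}^2\lesssim\|r_{T+1}\|^2\lesssim\sqrt{\rho_{T+1}}\,(1+V_T+E_T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $D_T:=E^X_T+E^Y_T\ge0$. Each player's utility is linear in the opponent's strategy, so the second claim of Lemma~\ref{lem:growth} gives $V^X_T+V^Y_T\lesssim D_T$. The third claim then gives $\rho^X_{T+1}+\rho^Y_{T+1}\lesssim(1+D_T)^{2/3}$. By (S), $|\Phi_t(x,y)|\lesssim1+\rho^X_t+\rho^Y_t$ for every profile $(x,y)$. Summing~\eqref{eq:potential} over $t\le T$ and maximizing over $(x,y)$, we get
\[
2T\,\Gap(\bar x_T,\bar y_T)+D_T\lesssim(1+D_T)^{2/3}.
\]
The gap is nonnegative, so $D_T\lesssim1$. This bounds the scales, the potential, and $T\,\Gap(\bar x_T,\bar y_T)$. Finally, (P) gives $\sum_{t\le T}s_t^2\lesssim\rho_{T+1}E_T\lesssim1$ for each player.
\end{proof}

\subsection{Proofs from Subsection~\ref{sec:ir}}

\begin{proof}[Proof of Lemma~\ref{lem:ir}]
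In every round, $\|q\|=\|r\|=\rho$ and $\ip{r+p,q}=\|q\|^2$.

\emph{Scale and growth.} Let $w:=g+c\one-p$, so that $r'=[r+p+w]_+$. Since $c=\ip{p,x}$, we have $\ip{w,q}=0$. From $r+p+w\le r'\le[q+w]_+$, we obtain $\ip{r',q}\ge\|q\|^2$ and $\|r'\|^2\le\|q\|^2+\|w\|^2$. Therefore
\begin{equation}\label{eq:ir-sandwich}
\|r'-q\|^2\le\rho'^2-\rho^2\le\|w\|^2 .
\end{equation}
The first inequality gives (S). For $t\ge t_0$, we have $w=u_t-u_{t-1}-\ip{u_t-u_{t-1},x_t}\one$, so the second gives (G).

\emph{Progress.} Since $\|q\|=\|r\|$,
\[
c\,\|q\|_1=\ip{p,q}=\ip{q-r,q}=\tfrac12\|q-r\|^2 .
\]
As $c=0$ when $q=0$, this shows that, in every round,
\begin{equation}\label{eq:ir-c}
c\ge0\qquad\text{and}\qquad\|q-r\|^2\le2\sqrt d\,\rho c .
\end{equation}
Now take an active round, so that $r'\ne0$. Both $g+c\one$ and $p'$ are shifts of $u$, so $g+c\one-p'=\mu\one$ for a scalar $\mu$. We pair this identity with $r'$. The update is unclipped wherever $r'>0$, and $p'\le q'-r'$, so
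\[
\mu\|r'\|_1\ge\ip{r'-r,r'}+\ip{r'-q',r'}\ge0,
\]
where the last step is Cauchy--Schwarz with $\|r\|\le\|r'\|=\|q'\|$. Pairing the identity with $x'$ instead gives $\ip{g,x'}+c-c'=\mu\ge0$. Hence $e\ge c+2(\rho'-\rho)+c'\ge0$. Multiply by $\rho'\ge\rho$, and note that $2\rho'(\rho'-\rho)\ge\rho'^2-\rho^2$. By~\eqref{eq:ir-sandwich} and~\eqref{eq:ir-c},
\[
2\sqrt d\,\rho'e\ge\|q-r\|^2+\|r'-q\|^2+\|q'-r'\|^2\ge s^2/3.\qedhere
\]
\end{proof}

\subsection{Proofs from Subsection~\ref{sec:hp}}

\begin{proof}[Proof of Lemma~\ref{lem:hp}]
Here $r'=[r+g]_+$ and $q'=[r'+g/2]_+$. Let $\delta:=r'-r$, $b:=q-r$, and $b':=q'-r'$. In a coordinate where $r'>0$, we have $\delta=g$, and $b'$ lies between $0$ and $g/2$. In any other coordinate $g\le0$, so $b'=0$. Together with $\delta\ge g$ and $\ip{g,q}=0$, this gives
\begin{equation}\label{eq:hp-facts}
\|b'\|\le\tfrac12\|\delta\|,\qquad\ip{\delta,q}\ge0,\qquad\ip{g,q'}\ge\ip{g,r'}=\ip{\delta,r'} .
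\end{equation}

\emph{Scale.} Read $\rho^2$ as the expression $\|r\|^2-2\|b\|^2$ of~\eqref{eq:scale}. The first two facts in~\eqref{eq:hp-facts} give
\begin{equation}\label{eq:hp-scale}
\rho'^2-\rho^2=\|\delta\|^2+2\ip{\delta,q-b}-2\|b'\|^2+2\|b\|^2\ge\tfrac12\|\delta-2b\|^2 .
\end{equation}
Since $\rho_1=0$, the scale is well defined and nondecreasing, and $\rho_{t_0}^2\ge\frac12\|r_{t_0}\|^2$. The identity $\rho^2=2\|q\|^2-\|2q-r\|^2$ gives $\rho\le\sqrt2\,\|q\|$, and clearly $\rho\le\|r\|$. Conversely, $\|r\|$ and $\|q\|$ are at most $\rho+3\|b\|$, and $\|b\|\le\frac12\|g_{t-1}\|\lesssim1\lesssim\rho$ for $t\ge t_0$. This proves (S).

\emph{Progress.} Take an active round. The last two facts in~\eqref{eq:hp-facts} give $\ip{g,q'}\ge\ip{\delta,r'-q}=\ip{\delta,\delta-b}$. Since $2\|q'\|_1\ge\rho'$, \eqref{eq:hp-scale} gives $2\|q'\|_1(\rho'-\rho)\ge\frac12(\rho'^2-\rho^2)\ge\frac14\|\delta-2b\|^2$. Adding the two bounds,
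\[
\|q'\|_1\,e\ge\ip{\delta,\delta-b}+\tfrac14\|\delta-2b\|^2=\tfrac14\|\delta\|^2+\|\delta-b\|^2 .
\]
This proves (P), because $\|q'\|_1\asymp\rho'$ and $s=\|b\|+\|\delta-b\|+\|b'\|\le\frac32\|\delta\|+2\|\delta-b\|$.

\emph{Growth.} For $t\ge t_0$, let $w:=g_t-g_{t-1}$ and $v:=2b+w$. Since $q=[r+g_{t-1}/2]_+$, we have $2b\ge g_{t-1}$, with equality wherever $q>0$. Thus $v\ge g$, with equality wherever $q>0$. It follows that $\|r'\|\le\|r+v\|$ and $\ip{v,q}=0$. As $2r+v=2q+w$,
\[
\|r'\|^2-\|r\|^2\le\ip{v,2r+v}=\ip{v,w}\le\|w\|^2+2s\|w\| .
\]
Finally, $w=u_t-u_{t-1}-\bigl(\ip{u_t-u_{t-1},x_t}+\ip{u_{t-1},x_t-x_{t-1}}\bigr)\one$, so $\|w\|\lesssim\omega_t$. This proves (G).
\end{proof}

\subsection{Proofs from Section~\ref{sec:last}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ir} and~\ref{lem:hp}, Proposition~\ref{prop:bounded} applies. It gives (i).

For (ii), $c_t\ge0$ implies $g_t\le r_{t+1}-r_t$, so every coordinate of $g_t$ is at most $s_t$. With Lemma~\ref{lem:growth},
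\[
\Gap(x_t,y_t)=\max_i\,(g^X_t)_i+\max_j\,(g^Y_t)_j+x_t^\top A(y_t-y_{t-1})\lesssim s^X_t+s^Y_t ,
\]
and the right side is square-summable.

For (iii), write $\hat z:=z/\|z\|$. Each scale increases to a finite limit $\rho_\infty$, and $s_t\to0$. By~\eqref{eq:scale}, $\|r_t\|$ and $\|q_t\|$ also tend to $\rho_\infty$. Since $q^X_t=\|q^X_t\|\hat x_t$ and $q^Y_{t+1}=\|q^Y_{t+1}\|\hat y_t$, we get
\begin{equation}\label{eq:direction}
r^X_t-\rho^X_\infty\hat x_t\to0,\qquad r^Y_t-\rho^Y_\infty\hat y_t\to0 .
\end{equation}
Let $(x,y)$ and $(x^*,y^*)$ be accumulation points of $(x_t,y_t)$. Both are equilibria by (ii). At an equilibrium, $x^\top Ay_t\ge x^\top Ay\ge x_t^\top Ay$, so~\eqref{eq:potential} shows that $\Phi_t(x,y)$ is nondecreasing. It is bounded, so it converges, and so does $\Phi_t(x^*,y^*)$. Their difference is $2\ip{r^X_t,x-x^*}+2\ip{r^Y_t,y-y^*}$. Computing its limit from~\eqref{eq:direction} along each of the two subsequences gives
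\[
\rho^X_\infty\ip{\hat x-\hat x^*,x-x^*}+\rho^Y_\infty\ip{\hat y-\hat y^*,y-y^*}=0 .
\]
Now $\ip{\hat x-\hat x^*,x-x^*}=\frac12(\|x\|+\|x^*\|)\,\|\hat x-\hat x^*\|^2$, and likewise for $y$, so both terms vanish. If $\rho^X_\infty>0$, then $\hat x=\hat x^*$, and $x=x^*$ because both lie in the simplex. If $\rho^X_\infty=0$, the row player is always uniform, and again $x=x^*$. In the same way $y=y^*$. The bounded sequence $(x_t,y_t)$ thus has a single accumulation point, and it converges to that equilibrium.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rvu}]
Let $B:=1+V_T+E_T$. Summing~\eqref{eq:single} and applying (S) and Lemma~\ref{lem:growth} gives $\operatorname{Alt-Reg}(T)+E_T\lesssim B^{2/3}$. Moreover, $0\le\ell_t=2\max_i(g_t)_i-\ip{u_t,x_{t+1}-x_t}\lesssim s_t$, so (P) gives $\sum_{t\le T}\ell_t^2\lesssim\rho_{T+1}E_T\lesssim B^{5/3}$. The left side of the claim is therefore at most $CB^{5/6}-E_T$. For $\alpha$ large enough, independently of $T$, this is at most $\alpha+\beta V_T-\frac12E_T$. It remains to note that $\sum_{t\le T}\|x_{t+1}-x_t\|^2\lesssim E_T$.
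\end{proof}

\end{document}
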